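\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,esint}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[A Short Proof of Leray-Trudinger Type Integrability]{A Short Proof of Leray-Trudinger Type Exponential Integrability in Log-Weighted Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46E35; Secondary 46E30, 26D10}
\keywords{Moser-Trudinger inequalities, Leray-Trudinger inequalities, logarithmic weights, Riesz potentials, Musielak-Orlicz spaces.}

\begin{document}

\begin{abstract}
In this article, we give a short and self-contained proof of the optimal exponential integrability theorem of Adimurthi, Ghosh and Mallick for \emph{non-radial} functions in a log-weighted Sobolev space. One application of H\"older's inequality bounds the exponential pointwise by a Riesz potential, which is integrable by Tonelli's theorem. The proof needs no spherical decomposition and no Hardy, Poincar\'e or Trudinger inequality, and it gives every exponent below Moser's constant. A brief supplement reaches that constant and so settles the sharp form of the inequality.
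\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Let $\Omega\subset\mathbb{R}^N$, $N\ge2$, be a bounded domain. We write $N'=N/(N-1)$ and denote by $\omega=\omega_{N-1}$ the area of the unit sphere. Trudinger's inequality \cite{Trudinger}, with the best constant found by Moser \cite{Moser}, states that
\begin{equation}\label{MT}
\sup_{\{u\in W^{1,N}_0(\Omega)\,:\,\|\nabla u\|_N\le1\}}\fint_\Omega e^{\alpha|u|^{N'}}\,dx<\infty
\quad\text{iff}\quad \alpha\le\alpha_N\coloneqq N\omega^{\frac1{N-1}}.
\end{equation}
Suppose from now on that $0\in\Omega$, and put
\[
R_\Omega\coloneqq\sup_{x\in\Omega}|x|,\qquad
X_1\coloneqq\Big(\ln\frac{eR_\Omega}{|x|}\Big)^{-1},\qquad
X_2\coloneqq\Big(\ln\frac{e}{X_1}\Big)^{-1}.
\]
Psaradakis and Spector \cite{PS} studied \eqref{MT} under the weaker constraint that the \emph{Leray energy}
\[
I_{N,\Omega}[u]\coloneqq\int_\Omega|\nabla u|^N\,dx-\Big(\frac{N-1}{N}\Big)^N\int_\Omega\frac{|u|^N}{|x|^N}X_1^N\,dx
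\]
be at most $1$. They obtained a finite supremum for small $\alpha$ after replacing $|u|$ by $|u|X_1^{\varepsilon}$, $\varepsilon>0$. Mallick and Tintarev \cite{MT} improved the correcting factor to $X_2^{2/N}$. The optimal factor $X_2^{1/N}$ is due to Di Blasio, Pisante and Psaradakis \cite{DPP}, who used spherical harmonics in place of the representation formula of the two earlier papers.

Closely tied to the Leray energy is the space $W^{1,N}_0(\Omega,w)$ with weight $w\coloneqq X_1^{1-N}$, that is, the completion of $C^1_c(\Omega)$ for the norm
\[
\|\nabla u\|_{N,w}\coloneqq\Big(\int_\Omega|\nabla u|^NX_1^{1-N}\,dx\Big)^{1/N}.
\]
Calanchi and Ruf \cite{CR1,CR2} studied its radial elements on the ball. General functions were treated by Adimurthi, Ghosh and Mallick \cite{AGM}, where $w$ is called $w_{21}$. Later, Ghosh \cite{Ghosh} obtained a related inequality in which a Hardy term is subtracted from the weighted energy and a further logarithmic factor enters the exponential.

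\medskip
\par{\bf Main results}:

For a measurable $f:\Omega\to[0,\infty]$ and $\alpha>0$, set $\phi_f(x,t)\coloneqq e^{t^{N'}f(x)}-1$ and
\[
\mathcal{J}(\alpha,f)\coloneqq
\sup_{\{u\in W^{1,N}_0(\Omega,w)\,:\,\|\nabla u\|_{N,w}\le1\}}\fint_\Omega e^{\alpha|u|^{N'}f}\,dx,
\]
with the convention $0\cdot\infty=0$. Our purpose is to give a simple proof of the following theorem. It is the main result of Adimurthi, Ghosh and Mallick \cite[Theorem 1.1]{AGM}, except that (i) is proved there only for some $\alpha\equiv\alpha(N)>0$.

\begin{theorem}\label{main}
Let $N\ge2$ and let $\Omega\subset\mathbb{R}^N$ be a bounded domain with $0\in\Omega$.
\begin{enumerate}
\item[(i)] For every $0<\alpha<\alpha_N$ we have $\mathcal{J}(\alpha,X_2X_1^{-1})<\infty$. Consequently, $W^{1,N}_0(\Omega,w)$ embeds in the Musielak-Orlicz space $L^{\phi_f}(\Omega)$ for $f=X_2X_1^{-1}$.
\item[(ii)] Let $f:\Omega\to[0,\infty]$ be measurable, and suppose that $fX_2^{-1}X_1\to\infty$ as $x\to a$ for some $a\in\overline\Omega$. Then $\mathcal{J}(\alpha,f)=\infty$ for every $\alpha>0$, and $W^{1,N}_0(\Omega,w)$ does not embed in $L^{\phi_f}(\Omega)$.
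\end{enumerate}
\end{theorem}

The exact range of $\alpha$ was found in \cite[Proposition 1.2]{AGM} for radial functions on the ball, and the general case was left open there. As a by-product of our proof, we answer this question.

\begin{theorem}\label{sharp}
For $N$ and $\Omega$ as above, $\mathcal{J}(\alpha,X_2X_1^{-1})<\infty$ if and only if $\alpha\le\alpha_N$.
\end{theorem}

When $N=2$, this supremum equals the one in the optimal Leray-Trudinger inequality of \cite{DPP} (see \cite[Section 1]{AGM}). That inequality therefore holds in the plane precisely for $\alpha\le4\pi$.

Let us describe the ideas involved. The proof of (i) in \cite{AGM} follows \cite{DPP}. After a reduction to functions vanishing near the origin, $u$ is expanded in spherical harmonics. The spherical mean is controlled by the radial lemma of Calanchi and Ruf. The remainder is controlled by a weighted gradient estimate, based on the Poincar\'e inequality on the sphere, together with Trudinger's bound for the growth of $L^q$ norms. The exponential series is then summed with the help of Stirling's formula. We replace all of these steps by the pointwise inequality
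\begin{equation}\label{idea}
e^{\alpha|u(x)|^{N'}X_2X_1^{-1}}\le C\bigg(\frac1{|x|^{N-\varepsilon}}+\int_\Omega\frac{|\nabla u(y)|^Nw(y)}{|x-y|^{N-\varepsilon}}\,dy\bigg),
\end{equation}
whose right hand side is plainly integrable.

The ingredients of \eqref{idea} are classical. Cutting a Riesz potential at a radius that depends on the point is the method of Hedberg \cite{Hedberg}. His radius is determined by the maximal function, while ours is determined by a potential of the energy density. Such potentials occur in the usual proof of Trudinger's inequality \cite[Lemma 7.12]{GT}, and Brezis and Merle \cite{BM} dominate an exponential by a potential in a different setting. As in \cite{PS,MT}, we start from the representation formula. In those papers it is applied to the product of the function and a weight, and a Hardy inequality is needed to absorb the derivative of the weight. We apply it to $u$ itself and keep the weight in the kernel, so that no weight is differentiated. For (ii) we use the same kinds of Moser functions as \cite{Moser,AGM}, written as a single family.

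Section \ref{prel} fixes the notation and records some routine reductions. Section \ref{proofmain} contains the proof of Theorem \ref{main}, which relies on none of the results quoted above. Section \ref{proofsharp} is a supplement, in which we prove Theorem \ref{sharp} with the help of \eqref{MT}.

\section{Preliminaries}\label{prel}

\subsection{Notation}
Since $\mathcal{J}$ is invariant under dilations, we assume that $R_\Omega=1$. We write
\[
L\coloneqq X_1^{-1}=\ln\frac e{|x|},\qquad H\coloneqq X_2X_1^{-1}=\frac{L}{1+\ln L},
\]
and regard these as functions of either $x$ or $|x|$. Both are at least $1$ and decrease in $|x|$. On $\Omega\setminus\{0\}$ we have
\begin{equation}\label{H}
0<X_2<1,\qquad H/L=X_2,\qquad H\ln L=(1-X_2)L.
\end{equation}

\subsection{The weighted Sobolev space}\label{space}
As $w\ge1$, a sequence converging in $W^{1,N}_0(\Omega,w)$ converges in $W^{1,N}_0(\Omega)$, and hence a.e.\ along a subsequence. By Fatou's lemma, it suffices to take $u\in C^1_c(\Omega)$ in the definition of $\mathcal{J}$. As $w\in L^1(\Omega)$, mollification and dominated convergence show that Lipschitz functions with compact support in $\Omega$ belong to $W^{1,N}_0(\Omega,w)$.

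\subsection{Musielak-Orlicz spaces}
The space $L^{\phi_f}(\Omega)$ consists of the measurable functions $u$ for which
\[
\|u\|_{\phi_f}\coloneqq\inf\Big\{\lambda>0:\int_\Omega\phi_f\big(x,|u|/\lambda\big)\,dx\le1\Big\}<\infty.
\]
If $\|u\|_{\phi_f}<\lambda$ on the unit ball of $W^{1,N}_0(\Omega,w)$, then $\mathcal{J}(\lambda^{-N'},f)<\infty$. Conversely, if $\mathcal{J}(\alpha,f)<\infty$, then $\|u\|_{\phi_f}$ is bounded on that ball, because $e^{\theta t}-1\le\theta(e^t-1)$ for $0\le\theta\le1$. Thus the embedding holds exactly when $\mathcal{J}(\alpha,f)<\infty$ for some $\alpha>0$, and only the assertions about $\mathcal{J}$ require proof.

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let $u\in C^1_c(\Omega)$ with $\|\nabla u\|_{N,w}\le1$, so that the measure $d\mu\coloneqq|\nabla u|^NL^{N-1}\,dy$ has mass at most $1$. For $0<\varepsilon\le1/2$ define
\[
P_\varepsilon(x)\coloneqq\frac1{|x|^{N-\varepsilon}}+\frac1\varepsilon\int_\Omega\frac{d\mu(y)}{|x-y|^{N-\varepsilon}},
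\qquad
\gamma_\varepsilon\coloneqq\frac{(N-\varepsilon)\,\omega^{\frac1{N-1}}}{(1+\varepsilon)^{N+1}}.
\]
Then $1\le P_\varepsilon<\infty$ on $\Omega\setminus\{0\}$, and Tonelli's theorem gives
\begin{equation}\label{tonelli}
\int_\Omega P_\varepsilon\,dx\le\Big(1+\frac1\varepsilon\Big)\int_{|z|<2}\frac{dz}{|z|^{N-\varepsilon}}\le\frac{4\omega}{\varepsilon^2}.
\end{equation}

\begin{lemma}\label{key}
At every point of $\Omega\setminus\{0\}$,
\begin{equation}\label{pointwise}
\gamma_\varepsilon H|u|^{N'}\le\max\{X_2,1-X_2\}\Big(\ln P_\varepsilon+\frac{3N}{\varepsilon}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\Omega\setminus\{0\}$, and put $r\coloneqq|x|$ and $\delta\coloneqq P_\varepsilon(x)^{-1/(N-\varepsilon)}$. Note that $\delta\le r$. For $y\in\Omega$ write $t\coloneqq|x-y|$ and $m\coloneqq\min\{1,t/\delta\}$. Since $m^{1-N}\le1+(\delta/t)^{N-\varepsilon}$, the choice of $\delta$ gives
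\[
\int_\Omega m^{1-N}\,d\mu\le1+\varepsilon.
\]
Extend $u$ by zero and average the inequality $|u(x)|\le\int_0^\infty|\nabla u(x+t\theta)|\,dt$ over the unit vectors $\theta$. By H\"older's inequality,
\[
\omega|u(x)|\le\int_\Omega\frac{|\nabla u(y)|}{t^{N-1}}\,dy
\le\Big(\int_\Omega m^{1-N}\,d\mu\Big)^{1/N}\Big(\int_\Omega\frac{m\,dy}{t^NL(y)}\Big)^{1/N'}.
\]
Therefore
\begin{equation}\label{holder}
\frac{\omega^{\frac1{N-1}}}{1+\varepsilon}\,|u(x)|^{N'}\le\frac1\omega\int_\Omega\frac{m\,dy}{t^NL(y)}= I_1+I_2,
\end{equation}
where $I_1$ and $I_2$ are the contributions of $\{t\ge r/\varepsilon\}$ and $\{t<r/\varepsilon\}$, respectively.

If $t\ge r/\varepsilon$, the triangle inequality gives $r\le|y|\le(1+\varepsilon)t$. Using polar coordinates about the origin, we get
\[
I_1\le(1+\varepsilon)^N\int_r^1\frac{ds}{sL(s)}=(1+\varepsilon)^N\ln L(r).
\]
Next, $L(r)-L(y)=\ln(|y|/r)\le t/r$ and $L(y)\ge1$, so that $L(r)/L(y)\le1+t/r$. Using polar coordinates about $x$, we get
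\[
L(r)I_2\le\int_0^{r/\varepsilon}\Big(\frac{\min\{1,t/\delta\}}{t}+\frac1r\Big)dt
=1+\ln\frac{r}{\varepsilon\delta}+\frac1\varepsilon\le\ln\frac r\delta+\frac2\varepsilon.
\]
Multiplying \eqref{holder} by $H(r)$ and using \eqref{H}, we arrive at
\[
\frac{\gamma_\varepsilon}{N-\varepsilon}\,H(r)|u(x)|^{N'}\le(1-X_2)\ln\frac er+X_2\Big(\ln\frac r\delta+\frac2\varepsilon\Big).
\]
The quantities multiplying $1-X_2$ and $X_2$ are positive, and their sum is at most $\ln(1/\delta)+3/\varepsilon$. Since $(N-\varepsilon)\ln(1/\delta)=\ln P_\varepsilon(x)$, this proves \eqref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Proof of (i)}: We have $\gamma_\varepsilon\to\alpha_N$ as $\varepsilon\to0$. Given $\alpha<\alpha_N$, choose $\varepsilon\equiv\varepsilon(N,\alpha)$ with $\gamma_\varepsilon\ge\alpha$. Then \eqref{pointwise} and \eqref{tonelli} give
\[
\int_\Omega e^{\alpha H|u|^{N'}}\,dx\le e^{3N/\varepsilon}\int_\Omega P_\varepsilon\,dx\le\frac{4\omega\, e^{3N/\varepsilon}}{\varepsilon^2}.
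\]

\emph{Proof of (ii)}: Fix $\alpha>0$ and $M>\alpha_N/\alpha$. Consider a closed ball $\overline{B(b,\rho)}\subset\Omega$ and a continuous function $\Lambda$ on $(0,\rho]$ such that $L(x)\le\Lambda(|x-b|)$ for $0<|x-b|\le\rho$. For $0<\tau<\rho$ put
\[
T(\tau)\coloneqq\int_\tau^\rho\frac{ds}{s\Lambda(s)},\qquad
u_\tau(x)\coloneqq\frac{T(\max\{\tau,|x-b|\})}{(\omega T(\tau))^{1/N}}\quad\text{for }x\in B(b,\rho),
\]
and $u_\tau\coloneqq0$ elsewhere. This is a Lipschitz function with compact support in $\Omega$, and
\[
\|\nabla u_\tau\|_{N,w}^N\le\frac1{T(\tau)}\int_\tau^\rho\frac{\Lambda(s)^{N-1}s^{N-1}}{(s\Lambda(s))^N}\,ds=1.
\]
On $B(b,\tau)$ we have $u_\tau^{N'}=NT(\tau)/\alpha_N$, so
\[
\int_\Omega e^{\alpha u_\tau^{N'}f}\,dx\ge\frac\omega N\exp\Big(\frac{N\alpha}{\alpha_N}\,T(\tau)\essinf_{B(b,\tau)}f-N\ln\frac1\tau\Big).
\]
Hence $\mathcal{J}(\alpha,f)=\infty$, provided that $b$, $\rho$ and $\Lambda$ can be chosen with
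\begin{equation}\label{goal}
\liminf_{\tau\to0}\ \frac{T(\tau)}{\ln(1/\tau)}\,\essinf_{B(b,\tau)}f\ge M.
\end{equation}

If $a=0$, take $b=0$, $\Lambda=L$, and $\rho$ so small that $f\ge MH$ a.e.\ in $B(0,\rho)$. Then $T(\tau)=\ln L(\tau)-\ln L(\rho)$, and $f\ge ML(\tau)/(1+\ln L(\tau))$ a.e.\ in $B(0,\tau)$. This gives \eqref{goal}.

If $a\ne0$, let $\Lambda$ be the constant $L(|a|/2)$. Since $H\ge1$, we have $f\to\infty$ at $a$. So there is a closed ball $\overline{B(b,\rho)}\subset\Omega$ near $a$ on which $|x|\ge|a|/2$ and $f\ge M\Lambda$. Then $T(\tau)=\Lambda^{-1}\ln(\rho/\tau)$, and \eqref{goal} holds again.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

\subsection{The critical case}
Let $\alpha=\alpha_N$, and let $u$ and $P_\varepsilon$ be as in Section \ref{proofmain}. We now use the factor $\max\{X_2,1-X_2\}$ in \eqref{pointwise}, which was discarded above. Choose $A\equiv A(N)\ge1$ such that $\alpha_N/\gamma_\varepsilon\le1+A\varepsilon$ for $0<\varepsilon\le1/2$. At a given point $x\in\Omega\setminus\{0\}$ put
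\[
U\coloneqq\alpha_NH|u|^{N'},\qquad \eta\coloneqq\min\{X_2,1-X_2\},\qquad k\coloneqq\lceil2A/\eta\rceil,
\]
so that $4\le k\le3A/\eta$ and $\alpha_N/\gamma_{1/k}\le1+\eta/2$. Since $(1+\eta/2)^2(1-\eta)\le1$, Lemma \ref{key} with $\varepsilon=1/k$ yields
\[
\Big(1+\frac\eta2\Big)U\le\ln P_{1/k}+3Nk.
\]
If $\eta U\ge8Nk$, it follows that $e^U\le e^{-k}P_{1/k}$. Otherwise $U\le D/\eta^2$ with $D\coloneqq24NA$, and there are two possibilities.
\begin{itemize}
\item If $X_2\le1/2$, then $U\le D(1+\ln L)^2\le L+c_N$. Thus $e^U\le e^{1+c_N}/|x|$.
\item If $X_2>1/2$, then $z\coloneqq\ln L$ lies in $(0,1)$ and $\eta=z/(1+z)\ge z/2$. Thus
\[
H-1=\frac{e^z-1-z}{1+z}\le z^2\le4\eta^2,
\]
and so $U-\alpha_N|u|^{N'}=(H-1)U/H\le4D$.
\end{itemize}
In every case, with a constant $C_N$ depending only on $N$,
\[
e^{U}\le\sum_{j=4}^\infty e^{-j}P_{1/j}(x)+\frac{C_N}{|x|}+C_N\,e^{\alpha_N|u(x)|^{N'}}.
\]
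By \eqref{tonelli}, the integral of the series over $\Omega$ is at most $4\omega\sum_jj^2e^{-j}$. The second term is integrable because $N\ge2$. The integral of the third is bounded independently of $u$ by \eqref{MT}, since $\|\nabla u\|_N\le\|\nabla u\|_{N,w}\le1$. Hence $\mathcal{J}(\alpha_N,H)<\infty$.

\subsection{The supercritical case}
Let $\alpha>\alpha_N$. For $a=0$, the proof of Theorem \ref{main}(ii) used only that $f\ge MH$ near the origin for some $M>\alpha_N/\alpha$. This holds with $f=H$ and $M=1$, so $\mathcal{J}(\alpha,H)=\infty$. \qed

\end{document}
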